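\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{L_{\mathrm{c}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Critical dynamics of the spreading-vanishing dichotomy in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population governed by the Fisher-Stefan model spreads if the Stefan coefficient $\kappa$ exceeds a threshold $\kappa_*$, and vanishes otherwise. With radial symmetry the two outcomes are separated by a critical length $\Lc$. We determine the dynamics at and near the threshold without assuming symmetry. For any smooth, bounded, connected initial region, every vanishing solution is $O(t^{-2})$. If the region is convex or small, the threshold solution fills a domain with principal eigenvalue one, and $t^2u$ converges to an explicit multiple of its eigenfunction. For a ball this gives $\Lc-L(t)\sim\Lc/t$. Near the threshold, $t$ is replaced by $\sinh(\omega t)/\omega$ or $\sin(\omega t)/\omega$, where $\omega$ has order $|\kappa-\kappa_*|^{1/2}$. Some geometric hypothesis is necessary: there are annular populations whose threshold solutions decay like $t^{-3}$ in three dimensions, and like a stretched exponential in two.
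\end{abstract}

\section{Introduction}

The Fisher-Kolmogorov equation~\cite{Fisher,KPP} combines diffusion with logistic growth. It predicts that every invasion succeeds, and its solutions have no sharp front. Du and Lin~\cite{DL} removed both features by posing the equation on a region whose boundary obeys a Stefan condition. In $d$ dimensions, the nondimensional form of this \textit{Fisher-Stefan} model is
\begin{equation}\label{model}
u_t=\Delta u+u(1-u)\ \text{ in }\Omega(t),\qquad u=0,\quad V=\kappa|\nabla u|\ \text{ on }\partial\Omega(t),
\end{equation}
with $\Omega(0)=\Omega_0$ and $u(\cdot,0)=u_0$. Here $V$ is the outward normal speed and $\kappa>0$. Solutions obey a \textit{spreading-vanishing dichotomy}. There is a threshold $\kappa_*$, depending on the initial data, such that $\Omega(t)$ fills $\R^d$ and $u\to1$ if $\kappa>\kappa_*$, while $\Omega(t)$ stays bounded and $u\to0$ if $\kappa\le\kappa_*$. This was proved in~\cite{DL} for $d=1$, by Du and Guo~\cite{DG1} for balls, and by Du, Matano and Wang~\cite{DMW}, building on~\cite{DG2}, for general regions.

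When $\Omega(t)$ is a ball of radius $L(t)$, spreading occurs exactly when $L(t)$ exceeds a critical length $\Lc$ at some time~\cite{DG1}. Simpson~\cite{Simpson} calculated $\Lc$ by balancing growth against boundary loss in a leading eigenvalue approximation (see also~\cite{ElHachem}). It is the first positive zero of the Bessel function $J_{d/2-1}$. Simpson proposed non-radial geometries for further study, and Tam and Simpson~\cite{Tam} treated rectangles formally and numerically.

The spreading side of the dichotomy is now understood in detail, with symmetry~\cite{DMZ} and without it~\cite{LZ}. Much less is known about the threshold. Exponential decay estimates are available in one dimension~\cite{KOY}, but linearisation gives a positive rate only when the final region is strictly subcritical. Slowly decaying solutions are known for a Stefan problem with superlinear reaction~\cite{FS}. The closest result that we know is~\cite[Theorem 2.4]{Nonlocal}, which finds exact decay rates, including the case of a zero eigenvalue, for a one-dimensional model with nonlocal dispersal.

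In this work we find the asymptotic behaviour of (\ref{model}) at $\kappa_*$ and on both sides of it. We obtain the density, the position of the front and the delay before invasion. To our knowledge these results are new even for balls. We also show that the extinction law can change when the final region is singular. Three supporting lemmas are proved in the Appendix.

\section{Results and Discussion}

We start with a formal calculation for a ball, then state and prove the results for general regions.

\subsection{Preliminary calculation with radial symmetry}

Suppose that $u$ is small and that $y=1-L/\Lc$ is small. In the leading eigenvalue approximation, the amplitude of $u$ grows at the rate $1-\Lc^2/L^2\approx-2y$. The Stefan condition makes $y'$ proportional to this amplitude. Hence $y''\approx-2yy'$, so $y'+y^2$ is approximately constant. According to the sign of the constant,
\[
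y\approx\omega\coth\omega t,\qquad y\approx1/t,\qquad\text{or}\qquad y\approx\omega\cot\omega t.
\]
This is the familiar slow passage near a saddle-node~\cite{PM}. The calculation is only a guide, and the proofs do not use it.

\subsection{Critical dynamics in higher dimensions}

Let $d\ge2$, and let $\Omega_0$ be a bounded connected open set with $C^2$ boundary. Let $u_0\in C(\overline{\Omega_0})\cap H^1(\Omega_0)$ be positive in $\Omega_0$ and zero on its boundary. We write $\lambda_1(D)$ for the principal Dirichlet eigenvalue of $-\Delta$ in $D$, so that $\lambda_1(B_{\Lc})=1$. We assume that $\lambda_1(\Omega_0)>1$, since otherwise spreading occurs for every $\kappa$. Put $\Omega(\infty)=\bigcup_t\Omega(t)$. The \textit{critical domain} $\Omega_*$ is $\Omega(\infty)$ for $\kappa=\kappa_*$. All functions are extended by zero to $\R^d$.

\begin{theorem}\label{T1}
The threshold $\kappa_*$ is positive. If $\kappa<\kappa_*$, then $\lambda_1(\Omega(\infty))>1$ and $u$ decays exponentially. If $\kappa=\kappa_*$, then $\|u(t)\|_\infty\le Ct^{-2}$.
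\end{theorem}

We call $\Omega_*$ \textit{regular} if it lies locally on one side of a $C^{1,\alpha}$ graph, for some $\alpha>0$. Let $\varphi>0$ be the principal eigenfunction of $\Omega_*$, with $\|\varphi\|_2=1$. Let $\rho$ be the signed distance to $\partial\Omega_*$, positive inside. For a regular critical domain set
\[
\beta=\frac{\kappa_*}{2}\int_{\partial\Omega_*}|\nabla\varphi|^3 .
\]

\begin{theorem}\label{T2}
Suppose that $\Omega_*$ is regular. This holds if $\Omega_0$ is convex, and also if $\Omega_0$ lies in a ball of radius less than $\Lc/3$. Then $\lambda_1(\Omega_*)=1$, and for $\kappa$ near $\kappa_*$ there is $\omega=\omega(\kappa)\ge0$, with
\[
C^{-1}|\kappa-\kappa_*|\le\omega^2\le C|\kappa-\kappa_*|,
\]
for which the following statements hold. Define
\[
S(t)=\frac{\sinh\omega t}{\omega}\ \ (\kappa<\kappa_*),\qquad S(t)=t\ \ (\kappa=\kappa_*),\qquad S(t)=\frac{\sin\omega t}{\omega}\ \ (\kappa>\kappa_*).
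\]
\begin{enumerate}
\item[(i)] Let $t\to\infty$ and $\kappa\to\kappa_*$, with $\kappa=\kappa_*$ allowed. Suppose that $\omega t$ stays bounded, and that $\limsup\omega t<\pi$ if $\kappa>\kappa_*$. Then
\begin{align*}
u(x,t)&=\frac{\varphi(x)+o(1)}{\beta S(t)^2}&&\text{uniformly in }\R^d,\\
\rho(x)&=\frac{\kappa_*|\nabla\varphi(\hat x)|}{\beta}\,\frac{S'(t)}{S(t)}+o(1/t)&&\text{uniformly on }\partial\Omega(t),\\
\lambda_1(\Omega(t))&=1+2S'(t)/S(t)+o(1/t),
\end{align*}
where $\hat x$ is a point of $\partial\Omega_*$ nearest to $x$.
\item[(ii)] As $\kappa\uparrow\kappa_*$, we have $\lambda_1(\Omega(\infty))-1\sim2\omega$.
\item[(iii)] Fix $x_0\in\R^d$. Let $T_{\mathrm c}=\inf\{t:\lambda_1(\Omega(t))\le1\}$ be the time at which the region reaches critical size, and let $T_{\mathrm e}=\sup\{t:u(x_0,t)\le1/2\}$ be the establishment time. As $\kappa\downarrow\kappa_*$, we have $T_{\mathrm c}\sim\pi/(2\omega)$ and $T_{\mathrm e}\sim\pi/\omega$.
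\end{enumerate}
\end{theorem}

In particular, $t^2u\to\varphi/\beta$ at the threshold, so the exponent in Theorem~\ref{T1} is sharp. The relations $\lambda_1(\Omega(t))-1\sim2/t$ at the threshold, and $T_{\mathrm e}/T_{\mathrm c}\to2$ above it, do not involve the dimension or the data.

For radial data on a ball, $\Omega_*=B_{\Lc}$. Rellich's identity $\Lc\int_{\partial\Omega_*}|\nabla\varphi|^2=2$ gives $\beta=\kappa_*|\varphi'(\Lc)|/\Lc$, and so
\[
L(t)=\Lc\left(1-\frac{S'(t)}{S(t)}\right)+o(1/t).
\]

Our last result shows that the $t^{-2}$ law can fail when $\Omega_*$ is not regular.

\begin{theorem}\label{T3}
Let $d=2$ or $3$, $\Omega_0=\{1/4<|x|<R\}$ and $u_0=(|x|-1/4)(R-|x|)$. There is $R\in(3/4,\Lc)$ for which $\Omega_*=B_{\Lc}\setminus\{0\}$. For any such $R$ the threshold solution satisfies
\[
\log\|u(t)\|_2\sim-\frac{\sqrt{8t}}{\Lc J_1(\Lc)}\quad(d=2),\qquad
t^3u\to\frac{9\pi^2}{4\kappa_*}\frac{\sin|x|}{|x|}\ \text{ in }L^2(B_\pi)\quad(d=3).
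\]
\end{theorem}

\subsection{Basic estimates}

Write $\ell=1/\kappa$. We work with the unique weak solution, and take the following facts from~\cite{DG2,DMW}.
\begin{itemize}
\item The function $u$ is continuous, $0\le u\le M=\max(1,\|u_0\|_\infty)$, and $u$ is a classical solution where it is positive. The sets $\Omega(t)=\{u(t)>0\}$ are bounded, increase with $t$, and contain $\overline{\Omega_0}$ for $t>0$.
\item The enthalpy $h=u-\ell\chi_{\{u=0\}}$ satisfies $h_t=\Delta u+u(1-u)$ in distributions. Solutions whose enthalpies are ordered remain ordered. In particular, $u$ increases with $\kappa$.
\item If an open half-space $H$ contains $\overline{\Omega_0}$, and $x\notin H$ has mirror image $x'$ in $\partial H$, then $u(x,t)\le u(x',t)$. This is the reflection argument of~\cite[Section 4]{DMW}.
\item The dichotomy holds with some $\kappa_*\in[0,\infty)$. Convergence to $0$ is uniform, and convergence to $1$ is locally uniform.
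\end{itemize}
By the maximum principle every component of $\Omega(t)$ meets $\Omega_0$, so $\Omega(t)$ is connected.

Following~\cite{Duvaut,DMW}, put $w(t)=\int_0^tu\dd\tau$ and $q(t)=\int_0^tu^2\dd\tau$. Then $\Omega(t)=\{w(t)>0\}$, $q\le Mw$, and
\begin{equation}\label{int}
(\Delta+1)w=u+q-u_0+\ell\chi_{\Omega(t)\setminus\Omega_0}\quad\text{in }\R^d .
\end{equation}
As $t\to\infty$ this resembles the obstacle problem for Helmholtz quadrature domains~\cite{KLSS,GS}.

Let $P_D(\tau)$ be the semigroup of $\Delta+1$ in $D$ with Dirichlet conditions. If $D^-\subset\Omega(t)$, $\Omega(t+\tau)\subset D^+$ and $u\le\eta$ on $[t,t+\tau]$, the maximum principle gives
\begin{equation}\label{sandwich}
e^{-\eta\tau}P_{D^-}(\tau)u(t)\le u(t+\tau)\le P_{D^+}(\tau)u(t).
\end{equation}
Taking $D^+=\R^d$ and averaging over $\tau\in[1/2,1]$, we find $u(t)\le Ce^{\Delta}[w(t)-w(t-1)]$. Therefore
\begin{equation}\label{smooth}
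\|u(t)\|_\infty\le C\|w(t)-w(t-1)\|_\infty,\qquad \int_{t_1}^{t_2}\|u\|_\infty\dd t\le C\|w(t_2)-w(t_1-1)\|_1 .
\end{equation}

We need the two usual estimates for obstacle problems~\cite{Caffarelli}. While $w$ is bounded so is $\Delta w$, and Harnack's inequality gives
\begin{equation}\label{growth}
w(x,t)\le C\operatorname{dist}(x,\R^d\setminus\Omega(t))^2 .
\end{equation}
Also, $\Delta w\ge\ell/2$ outside $\Omega_0$ wherever $0<w<\ell/2$. The maximum principle for $w-\ell|\cdot-x|^2/(4d)$ gives
\begin{equation}\label{nondeg}
\sup_{B_r(x)}w(t)\ge\frac{\ell r^2}{4d}\qquad\text{if }x\in\Omega(t),\ r\le1,\ B_r(x)\cap\Omega_0=\emptyset .
\end{equation}
For two solutions with $h_1(0)\ge h_2(0)$, (\ref{int}) gives $(\partial_t-\Delta-1)(w_1-w_2)\le h_1(0)-h_2(0)$. Thus
\begin{equation}\label{cont}
0\le w_1(t)-w_2(t)\le\int_0^tP_{\R^d}(\tau)[h_1(0)-h_2(0)]\dd\tau .
\end{equation}
If only $\kappa$ differs, the right side is at most $|\ell_1-\ell_2|e^t$.

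\begin{lemma}\label{L1}
\begin{enumerate}
\item[(i)] For any vanishing solution, $w(t)$ is bounded in $W^{2,p}$ for all $p<\infty$, $\int_0^\infty\|u\|_\infty\dd t<\infty$, and $\lambda_1(\Omega(\infty))\ge1$.
\item[(ii)] Suppose also that $\lambda_1(D)>1$ for some open $D\supset\overline{\Omega(\infty)}$. Let $u_n$ be solutions with $\kappa_n\to\kappa$, with initial regions in $\Omega(\infty)$, and with $w_n(t)\to w(t)$ uniformly for each $t$. Then $u_n$ vanishes for large $n$.
\item[(iii)] We have $\kappa_*>0$, and $\lambda_1(D)\le1$ for every open $D\supset\overline{\Omega_*}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L2}
The domain $\Omega_*$ is regular near at least one boundary point. It is regular if $\Omega_0$ is convex. If $\overline{\Omega_0}\subset B_r$ with $r<\Lc/3$, it is regular and contains $\overline{B_r}$. If $\Omega_*$ is regular, then $\lambda_1(\Omega_*)=1$.
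\end{lemma}

A superscript $*$ marks the solution with $\kappa=\kappa_*$. We put $\bar w=w^*(\infty)$, $\bar q=q^*(\infty)$ and $\ell_*=1/\kappa_*$. For any $\kappa$ define
\[
z=\bar w-w(t),\qquad G=\Omega_*\setminus\Omega(t),\qquad A(t)=\int z\varphi,\qquad a(t)=\int u\varphi=-A'(t).
\]
We call a sequence $(\kappa_n,t_n)$ \textit{slow} if $\kappa_n\to\kappa_*$, $t_n\to\infty$ and $\|z\|_\infty\to0$ along it. If $\Omega_*$ is not regular, we also require $\kappa_n=\kappa_*$. We usually omit the index $n$.

Fix a slow sequence, $\eta>0$, a compact $K\subset\Omega_*$ and an open $D\supset\overline{\Omega_*}$. Since $w$ increases with $t$, (\ref{smooth}), (\ref{nondeg}) and (\ref{cont}) show that, for $T$ large and then $n$ large,
\begin{equation}\label{near}
\|z(t)\|_\infty+\|u(t)\|_\infty+\int_T^{t}\|u\|_\infty\le\eta,\qquad K\subset\Omega(t)\subset D\qquad(T\le t\le t_n).
\end{equation}
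The next lemma justifies the leading eigenvalue approximation.

\begin{lemma}\label{L3}
Suppose that $\lambda_1(\Omega_*)=1$. Along slow sequences, $u/a\to\varphi$ in $L^2$, $\|u\|_\infty\le Ca$, and $a(t-\tau)/a(t)\to1$ for each fixed $\tau\ge0$. If $\Omega_*$ is regular, then $u/a\to\varphi$ uniformly.
\end{lemma}

\subsection{A conservation statement}

Assume that $\lambda_1(\Omega_*)=1$, and that either $\kappa\le\kappa_*$ or $\Omega_*$ is regular. Put $b(t)=\int\varphi\,(\Delta+1)w$. If $\Omega(t)\subset\Omega_*$, then $w\in H^1_0(\Omega_*)$ and $b=0$. Near a regular part of the boundary $\varphi$ is $C^{1,\alpha}$~\cite[Section 8.11]{GT}, and $|\nabla\varphi|>0$ there by Hopf's lemma, which is valid for $C^{1,\alpha}$ boundaries. For regular $\Omega_*$, Green's identity gives $b=\int_{\partial\Omega_*}w|\nabla\varphi|$. In both cases $b$ is nonnegative and nondecreasing.

Integrate (\ref{int}) against $\varphi$, and subtract the same identity for $\kappa=\kappa_*$ and $t=\infty$. The result is an exact counterpart of the balance used in~\cite{Simpson}:
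\begin{equation}\label{cons}
a=\mu+\int(\bar q-q^*)\varphi+\ell\int_G\varphi+b,\qquad
\mu(t)=(\ell_*-\ell)\int_{\Omega_*\setminus\Omega_0}\varphi+\int(q^*-q)\varphi .
\end{equation}
For $\kappa=\kappa_*$ we have $\mu=b=0$, so $a^*$ is nonincreasing. Lemma~\ref{L3} then gives
\begin{equation}\label{qtail}
\int(\bar q-q^*)\varphi\le Ca^*A^*\quad\text{for large }t.
\end{equation}

The quantity $\mu$ is almost conserved. Indeed, (\ref{cons}) gives
\[
a-a^*=\mu+b+\Big[\ell\int_G\varphi-\ell_*\int_{G^*}\varphi\Big].
\]
By comparison, $u-u^*$ has the sign of $\kappa-\kappa_*$, and the bracket has the opposite sign. Hence $|a-a^*|\le|\mu|+b$. Since $\mu'=\int(u^*+u)(u^*-u)\varphi$, it follows that
\begin{equation}\label{mu}
|\mu'|\le k\,(|\mu|+b),\qquad k=\|u\|_\infty+\|u^*\|_\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemma~\ref{L1} gives $\kappa_*>0$. If $\lambda_1(\Omega(\infty))>1$, then (\ref{sandwich}) gives exponential decay. It remains to consider $\kappa\le\kappa_*$ with $\lambda_1(\Omega(\infty))=1$, and in this case $\lambda_1(\Omega_*)=1$ too.

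Suppose that $\kappa<\kappa_*$. The principal eigenfunction of $\Omega(\infty)$ minimises the Rayleigh quotient on $\Omega_*$, so it equals $\varphi$. Thus $|\Omega_*\setminus\Omega(\infty)|=0$, and (\ref{cons}) gives $\mu(\infty)=0$. But $\mu(0)\ne0$, $b=0$ and $k$ is integrable. This contradicts (\ref{mu}).

Now let $\kappa=\kappa_*$. Since $z=\int_t^\infty u$ and $A=\int_t^\infty a$, Lemma~\ref{L3} gives $z/A\to\varphi$ in $L^2$. With Fatou's lemma it also gives $a=o(A)$. Moreover, $0\le\bar q-q\le o(1)z$. Hence, by (\ref{int}),
\begin{equation}\label{gap}
\ell_*\chi_G=(\Delta+1)z+o(A)\quad\text{in }L^2 .
\end{equation}
In particular, $\ell_*\chi_G/A\to(\Delta+1)\varphi$ in distributions. Let $B$ be a small ball about the regular point from Lemma~\ref{L2}. In $B$ the limit is $|\nabla\varphi|$ times surface measure, so $|G\cap B|\ge cA$ for large $t$. Also, $|\{0<\varphi<\tau\}\cap B|\le C\tau$. Taking $\tau=cA/(2C)$ shows that $\int_G\varphi\ge c'A^2$.

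By (\ref{cons}), $-A'\ge\ell_*c'A^2$, so $A\le C/t$. As $a$ is nonincreasing, $a(t)\le2A(t/2)/t\le C/t^2$. Lemma~\ref{L3} completes the proof.
\end{proof}

\subsection{The position of the front}

In this subsection and the next, $\Omega_*$ is regular. Let $g$ be a continuous extension of $|\nabla\varphi|$ from $\partial\Omega_*$ to $\R^d$, bounded between positive constants. Put
\[
\sigma=|A|+A^*+|\kappa-\kappa_*|^{1/2}.
\]
We show that the single number $A$ determines the front to first order. Serfaty and Serra~\cite{SS} computed such displacements for smoother perturbations of the classical obstacle problem. Here we use a blow-up argument that needs no regularity of $\partial\Omega(t)$.

\begin{lemma}\label{L4}
Along slow sequences, $\|z\|_\infty=O(\sigma)$ and
\begin{gather}
\{\rho>\kappa_*Ag+o(\sigma)\}\subset\Omega(t)\subset\{\rho>\kappa_*Ag-o(\sigma)\},\label{front}\\
\ell\int_G\varphi+b=\beta A^2+o(\sigma^2),\label{quad}\\
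\lambda_1(\Omega(t))=1+2\beta A+o(\sigma).\label{eig}
\end{gather}
\end{lemma}

\begin{proof}
Let $\gamma$ be the supremum of $|\rho|$ on the symmetric difference of $\Omega(t)$ and $\Omega_*$, or zero if this set is empty. Put $s=\sigma+\|z\|_\infty+\gamma$. By (\ref{near}), $s\to0$.

\textit{Step 1: the error terms.} Both $w$ and $\bar w$ vanish where $\rho<-s$. By (\ref{growth}), both are $O(s^2)$ where $\rho\le s$. Hence $b$ and $\int_G\varphi$ are $O(s^2)$.

Lemma~\ref{L3} gives $\|\bar w-w^*\|_\infty\le CA^*$, so $\|\bar q-q^*\|_\infty=o(s)$. Take $\eta$ and $T$ as in (\ref{near}). Because $u-u^*$ has one sign,
\[
|q-q^*|\le2M|w(T)-w^*(T)|+2\eta|w(t)-w^*(t)|\le C_Ts^2+C\eta s .
\]
Thus $\|\bar q-q\|_\infty=o(s)$. Now (\ref{cons}) gives $a=o(s)$, so $\|u\|_\infty=o(s)$. By (\ref{int}),
\[
(\Delta+1)z=\ell_*\chi_G+o(s)\quad\text{uniformly in }\Omega_* .
\]

\textit{Step 2: the interior.} Write $z=z_1+z_2$ in $\Omega_*$, where $\Delta z_1=\ell_*\chi_G$ and $z_1=z$ on $\partial\Omega_*$. We have $G\subset\{\varphi<C_1s\}$ for some $C_1$. Let $F(\tau)=\int_0^\tau(C_1s-\tau')_+\dd\tau'$. Then
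\[
-\Delta F(\varphi)=|\nabla\varphi|^2\chi_{\{\varphi<C_1s\}}+F'(\varphi)\varphi\ge c\chi_G,\qquad 0\le F(\varphi)\le Cs^2 .
\]
Comparison gives $|z_1|\le Cs^2$. So $z_2\in H^1_0(\Omega_*)$ satisfies $(\Delta+1)z_2=o(s)$ uniformly, and $\int z_2\varphi=A+O(s^2)$. The Fredholm alternative and the global $C^{1,\alpha}$ estimate~\cite[Section 8.11]{GT} give $\|z_2-A\varphi\|_{C^1(\overline{\Omega_*})}=o(s)$. Therefore
\begin{equation}\label{outer}
|z-A\varphi|\le o(s)\rho+Cs^2\quad\text{in }\Omega_* .
\end{equation}

\textit{Step 3: the boundary layer.} Take any points $y_n\in\partial\Omega_*$. Along a subsequence, $y_n\to y$ and $A/s\to m$. Let $\mathbf n$ be the inward normal at $y$, and put $\xi=x\cdot\mathbf n$. By (\ref{growth}) and interior estimates we may assume that
\[
s^{-2}w(y_n+sx)\to U,\qquad s^{-2}\bar w(y_n+sx)\to\bar U\qquad\text{in }C^1_{\mathrm{loc}}(\R^d).
\]
The limits are nonnegative and belong to $W^{2,p}_{\mathrm{loc}}$. By (\ref{int}), $\Delta U=\ell_*\chi_{\{U>0\}}$ and $\Delta\bar U=\ell_*\chi_{\{\xi>0\}}$. The function $\bar U-\frac12\ell_*\xi_+^2$ is harmonic and vanishes for $\xi<0$, so it is zero.

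By (\ref{outer}), $\bar U-U-mg(y)\xi$ is bounded for $\xi>0$. By Step 1, $U$ is bounded for $\xi\le0$ and zero for $\xi<-1$. Hence $U$ differs by a bounded function from
\[
U_0=\tfrac12\ell_*\big(\xi-\kappa_*mg(y)\big)_+^2 .
\]
Since $U$ and $U_0$ solve the same obstacle problem, $|U-U_0|$ is subharmonic. It is bounded and vanishes on a half-space. The Phragm\'en-Lindel\"of principle on the complementary half-space gives $U=U_0$.

For large $n$, the rescaled set $\Omega(t)$ therefore contains any given compact subset of $\{\xi>\kappa_*mg(y)\}$. By (\ref{nondeg}), it misses any given compact subset of $\{\xi<\kappa_*mg(y)\}$. The points $y_n$ were arbitrary, and $\Omega(t)$ agrees with $\Omega_*$ where $|\rho|>s$. So (\ref{front}) holds with $o(s)$ in place of $o(\sigma)$. Evaluating $U_0$ at the origin also gives
\begin{equation}\label{trace}
w=\tfrac12\kappa_*A_-^2g^2+o(s^2)\quad\text{uniformly on }\partial\Omega_*,
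\end{equation}
where $A_\pm=\max(\pm A,0)$. These inclusions, (\ref{outer}) and Step 1 show that $\gamma+\|z\|_\infty\le C|A|+o(s)$. Hence $s=O(\sigma)$, which proves the bound on $z$ and (\ref{front}).

\textit{Step 4: the integrals.} By (\ref{front}), $G$ lies between the two sets $\{0<\varphi\le\kappa_*A_+g^2\pm o(\sigma)\}$. The coarea formula gives
\[
\ell\int_G\varphi=\ell_*\int_{\partial\Omega_*}\frac{(\kappa_*A_+g^2)^2}{2g}+o(\sigma^2)=\beta A_+^2+o(\sigma^2).
\]
By (\ref{trace}), $b=\beta A_-^2+o(\sigma^2)$. This proves (\ref{quad}).

For a smooth, compactly supported vector field $X$, Hadamard's formula~\cite[Chapter 5]{HP} reads
\[
\lambda_1\big((\mathrm{Id}+\sigma X)\Omega_*\big)=1+\sigma\int_{\partial\Omega_*}g^2\,X\cdot\mathbf n+o(\sigma).
\]
Its boundary form is valid here because $\varphi\in C^1(\overline{\Omega_*})$. Pass to a subsequence with $A/\sigma\to m'$, and choose $X^\pm$ with $|X^\pm\cdot\mathbf n-\kappa_*m'g\mp2\eta|\le\eta$ on $\partial\Omega_*$. By (\ref{front}), $\Omega(t)$ eventually lies between the two deformed domains. Domain monotonicity, followed by $\eta\to0$, gives (\ref{eig}).
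\end{proof}

\subsection{Passage through the threshold}

\begin{proof}[Proof of Theorem~\ref{T2}]
The opening claims are contained in Lemma~\ref{L2}.

\textit{Step 1: $\kappa=\kappa_*$.} Here $\sigma=2A^*$. Equations (\ref{cons}), (\ref{qtail}) and (\ref{quad}) give $a^*\sim\beta(A^*)^2$, that is, $(1/A^*)'\to\beta$. Hence
\[
A^*\sim1/(\beta t),\qquad a^*\sim1/(\beta t^2).
\]

\textit{Step 2: a Riccati equation.} By (\ref{front}), each $\Omega^*(T)$ has closure in $\Omega_*$. By (\ref{nondeg}) and (\ref{cont}), $\Omega(T)\subset\Omega_*$ for fixed $T$ and $\kappa$ near $\kappa_*$. So we can choose times $t_\kappa$, tending to infinity as $\kappa\to\kappa_*$, with $\Omega(t_\kappa)\subset\Omega_*$ and $|\ell-\ell_*|e^{t_\kappa}\to0$. The pairs $(\kappa,t_\kappa)$ are slow. Define
\[
\varepsilon=\mu(t_\kappa),\qquad\omega=(\beta|\varepsilon|)^{1/2},
\]
with $\varepsilon=0$ at $\kappa_*$. On $[0,t_\kappa]$ we have $b=0$, and $\int k$ is bounded by (\ref{near}). By (\ref{mu}), $\varepsilon/\mu(0)$ lies between positive constants. So does $\varepsilon/(\kappa-\kappa_*)$, which gives the bounds on $\omega$.

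Along any slow sequence, the integral of $k$ between $t_\kappa$ and $t$ tends to zero by (\ref{near}). On that interval $b\le b(t)=O(\sigma^2)$. Gronwall's inequality in (\ref{mu}) gives $\mu(t)=\varepsilon+o(\sigma^2)$. Thus (\ref{cons}) becomes
\begin{equation}\label{ric}
-A'=a=\varepsilon+\beta A^2+o(\sigma^2),\qquad\sigma\asymp|A|+1/t+\omega .
\end{equation}
To prove (i), it suffices to show that the sequences in (i) are slow and satisfy
\begin{equation}\label{goal}
A=S'/(\beta S)+o(1/t).
\end{equation}
Indeed, $S\asymp t$ in that range, and (\ref{goal}) makes $\sigma=O(1/t)$. Since $(S')^2+\beta\varepsilon S^2=1$, equation (\ref{ric}) then gives $a\sim1/(\beta S^2)$, and Lemmas~\ref{L3} and~\ref{L4} give (i).

\textit{Step 3: $\kappa<\kappa_*$.} Since $w(T)\le w(t)\le\bar w$ for $t\ge T$, every sequence with $\kappa\uparrow\kappa_*$ and $t\to\infty$ is slow. Also $A\ge A^*$, so $y=1/A\le2\beta t$ for large $t$. Fix $K$ and $\eta$. By (\ref{ric}) there is $T$ such that, for $\kappa$ near $\kappa_*$,
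\[
|y'-\beta+\omega^2y^2/\beta|\le\eta\qquad(T\le t\le K/\omega).
\]
With $Y=(\beta/\omega)\tanh\omega t$ we obtain $|(y-Y)'|\le3K\omega|y-Y|+\eta$. Hence $|y-Y|\le e^{3K^2}(C_T+\eta t)$. As $Y\asymp t$, this proves (\ref{goal}).

For (ii), choose $t=t(\kappa)$ so large that $1/t=o(\omega)$, $a=o(\omega^2)$ and $\lambda_1(\Omega(t))-\lambda_1(\Omega(\infty))=o(\omega)$. Then (\ref{ric}) gives $A\sim\omega/\beta$, and (\ref{eig}) gives (ii).

\textit{Step 4: $\kappa>\kappa_*$.} Fix a small $\eta_0>0$. Our estimates hold along all slow sequences, so there is $\delta>0$ with the following property. Whenever $|\kappa-\kappa_*|$, $1/t$ and $\|z\|_\infty$ are at most $\delta$, we have $\|z\|_\infty\le C\sigma$, and the errors in (\ref{front}) and (\ref{ric}) are at most $\eta_0\sigma$ and $\eta_0\sigma^2$. Let
\[
E=\sup\{t:w(t)\le\bar w+\delta\}.
\]
This time is finite because the solution spreads, and $E\to\infty$ as $\kappa\downarrow\kappa_*$ by (\ref{cont}). For a large fixed $T_0$ and $\kappa$ near $\kappa_*$, we have $\|z\|_\infty\le\delta$ on $[T_0,E]$ and $A(T_0)>1/(2\beta T_0)$.

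Consider any sequence with $\kappa\downarrow\kappa_*$, $t\to\infty$ and $t\le E$. For fixed $T$ we have $A(t)\le A(T)\to A^*(T)$, so $\limsup A\le0$. If also $\liminf A\ge0$, then $\sigma\to0$ and the sequence is slow. At $t=E$ we have $\delta\le C\sigma$, and therefore
\begin{equation}\label{exit}
A(E)\le-c<0\quad\text{for $\kappa$ near $\kappa_*$}.
\end{equation}

We claim that $A>1/(2\beta t)$ for $T_0\le t\le\min(E,1/(4\omega))$. At a first time of equality, (\ref{ric}) would give
\[
a\le\frac1{16\beta t^2}+\frac1{4\beta t^2}+\frac{C\eta_0}{t^2}<\frac1{2\beta t^2}.
\]
Then $A-1/(2\beta t)$ would have positive derivative there, which is impossible. Consequently $\sigma\le C(|A|+\omega)$ on $[T_0,E]$, with $C$ independent of $\eta_0$.

Write $A=(\omega/\beta)\cot\theta$ with $0<\theta<\pi$. Then
\[
\theta'/\omega=a/(\varepsilon+\beta A^2).
\]
This ratio lies in $[1/2,3/2]$ on $[T_0,E]$, and tends to $1$ along slow sequences. If $\theta\le\pi-\eta$ then $A\ge-C_\eta\omega$. So for each $\eta>0$ there is $T$ such that, for $\kappa$ near $\kappa_*$,
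\[
|\theta'/\omega-1|\le\eta\quad\text{whenever }T\le t\le E\text{ and }\theta\le\pi-\eta .
\]
Moreover, $\theta(T)\le C_T\omega$, and $\theta(E)\to\pi$ by (\ref{exit}). It follows that the sequences in (i) have $t<E$, are slow, and satisfy $\theta=(1+o(1))\omega t$. This proves (\ref{goal}). Once $\theta$ reaches $\pi-\eta$, the time remaining until $E$ is at most $2\eta/\omega$. Hence $\omega E\to\pi$.

\textit{Step 5: the two times.} Applying (i) at $\omega t=\pi/2\pm\eta$ gives $\omega T_{\mathrm c}\to\pi/2$. Applying it at $\omega t=\pi-\eta$ gives $\liminf\omega T_{\mathrm e}\ge\pi$.

By (\ref{front}), (\ref{exit}) and the smallness of $\eta_0$, the set $\Omega(E)$ contains a connected neighbourhood $D'$ of $\overline{\Omega_*}$ that is independent of $\kappa$. Also $a(E)\ge\beta c^2/2$. Choose a smooth domain $D$ with $\overline{\Omega_*}\subset D\Subset D'$. By (\ref{sandwich}) and the positivity of the heat kernel of $D'$, we have $u(E+1)\ge c'>0$ on $D$, uniformly in $\kappa$. From time $E+1$ onwards, $u$ therefore lies above a time translate of one fixed solution with coefficient $\kappa_*$ and initial region $D$. That solution spreads, by Lemma~\ref{L1}(i), because $\lambda_1(D)<1$. Hence $T_{\mathrm e}\le E+C$, which proves (iii).
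\end{proof}

\subsection{A hole that closes at infinite time}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $R\in[3/4,\Lc]$ we have $\lambda_1(\Omega_0)>1$, and the data increase with $R$. The solutions are radial, so every bounded final region is a ball, a punctured ball or an annulus.

We first show that a compact set $K\subset\Omega_*(R)$ is contained in $\Omega_*(R')$ for $R'$ near $R$. By (\ref{cont}), $K\subset\Omega(T)$ for some $T$ and some $\kappa<\kappa_*(R)$. For this $\kappa$, Theorem~\ref{T1} gives $\lambda_1(\Omega(\infty))>1$. In view of the possible shapes, some neighbourhood of $\overline{\Omega(\infty)}$ also has $\lambda_1>1$. By (\ref{cont}) and Lemma~\ref{L1}(ii), the solution with parameters $(\kappa,R')$ vanishes and occupies $K$ at time $T$. Thus $\kappa\le\kappa_*(R')$ and $K\subset\Omega_*(R')$.

It follows that the sets $\{R:0\in\Omega_*\}$ and $\{R:\Omega_*\not\subset\overline{B_{\Lc}}\}$ are relatively open in $[3/4,\Lc]$. They are disjoint, since $\lambda_1(\Omega_*)\ge1$. The first contains $3/4$ by Lemma~\ref{L2}, because $\Lc>2.4$. The second contains $\Lc$. So some $R$ lies in neither set. For this $R$, Lemma~\ref{L1}(iii) forces $\Omega_*=B_{\Lc}\setminus\{0\}$.

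A point has zero capacity, so $\lambda_1(\Omega_*)=1$ and $\varphi$ is the eigenfunction of the full ball. Write $\varphi_0=\varphi(0)$. The set $G$ consists of a hole $\{0<|x|\le r(t)\}$, with $r(t)\to0$, and an outer shell. By (\ref{gap}), $|G|=O(A)$, so the shell has width $O(A)$.

Let $\Gamma$ be the Green's function of $-\Delta$ in $B_{\Lc}$ with pole at $0$. It belongs to $L^2$ because $d\le3$. The shell contributes $O(A^2)$ to both $\int_G\Gamma$ and $\int_G\varphi$. We have $\int\Gamma\Delta z=-z(0)=0$ and $\int\Gamma\varphi=\varphi_0$. Integrating (\ref{gap}) against $\Gamma$, and using (\ref{cons}) and (\ref{qtail}), we obtain
\begin{equation}\label{hole}
\ell_*\int_{B_r}\Gamma\sim\varphi_0A,\qquad a=(1+o(1))\,\ell_*\varphi_0|B_r|+O(A^2).
\end{equation}

For $d=3$ we have $\int_{B_r}\Gamma\sim r^2/2$ and $\varphi_0^2=1/(2\pi^2)$. Put $p=(2\kappa_*\varphi_0A)^{1/2}$. Then (\ref{hole}) gives $r\sim p$ and $a\sim\frac{4\pi}3\ell_*\varphi_0p^3$. So $p'\sim-2p^2/(3\pi)$, and $p\sim3\pi/(2t)$. Therefore $a\varphi_0\sim9\pi^2/(4\kappa_*t^3)$.

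For $d=2$ we have $\int_{B_r}\Gamma\sim\frac12r^2\log(1/r)$ and $\pi\varphi_0^2=(\Lc J_1(\Lc))^{-2}$. Put $y=\log(1/A)$. Then (\ref{hole}) gives $\log(1/r)\sim y/2$ and $a\sim4\pi\varphi_0^2A/y$. So $(y^2)'\to8\pi\varphi_0^2$, and $\log a\sim-y\sim-(8\pi\varphi_0^2t)^{1/2}$.

In both cases Lemma~\ref{L3} completes the proof.
\end{proof}

\section{Conclusions}

The critical length identifies the size at which growth balances loss through the boundary. We have shown how a population approaches this balance and how it passes through it. When the critical domain is regular, the dynamics reduce to the Riccati equation (\ref{ric}), whose quadratic coefficient records the geometry through $\int_{\partial\Omega_*}|\nabla\varphi|^3$. Extinction is then exponential below the threshold and algebraic at it. Just above the threshold, the density falls to order $\kappa-\kappa_*$, and the invasion is delayed for a time of order $(\kappa-\kappa_*)^{-1/2}$. A long period of decline therefore does not imply extinction.

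Two questions remain open. We have bounded $\omega^2/|\kappa-\kappa_*|$ above and below, but have not proved that it converges. Also, for singular critical domains Theorem~\ref{T1} gives only an upper bound, and Theorem~\ref{T3} treats only one kind of singularity. It would be interesting to find the rates produced by others, such as cusps.

\section{Appendix: Proofs of the supporting lemmas}

\begin{proof}[Proof of Lemma~\ref{L1}]
(i) Choose a ball containing $\overline{\Omega(\infty)}$ for which $1$ is not a Dirichlet eigenvalue. Then $\|w\|_\infty\le C\|(\Delta+1)w\|_\infty$. Since $u\to0$ uniformly, $q\le C_\eta+\eta w$ for every $\eta>0$. So (\ref{int}) bounds $w$ in $L^\infty$, and then in $W^{2,p}$. The integral bound follows from (\ref{smooth}).

If $\lambda_1(\Omega(\infty))<1$, then some smooth domain $D\Subset\Omega(T)$ has $\lambda_1(D)<1$ for large $T$. A small multiple of its eigenfunction is a stationary subsolution, which contradicts $u\to0$. This part does not use $\lambda_1(\Omega_0)>1$.

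(ii) We may take $D$ bounded. By (\ref{nondeg}) there is $\delta>0$ such that $w_n(t)\le w(\infty)+\delta$ implies $\Omega_n(t)\subset D$. Given $\eta$, by (\ref{smooth}) we can take $T$ and then $n$ so large that $\|u_n(T)\|_\infty\le\eta$ and $w_n(T)\le w(\infty)+\delta/3$. As long as $w_n\le w(\infty)+\delta$, (\ref{sandwich}) gives $\|u_n(t)\|_\infty\le C\eta e^{-c(t-T)}$. For small $\eta$ this implies $w_n\le w(\infty)+2\delta/3$. By continuity the bound holds for all time, so $\Omega_n(t)\subset D$ for all $t$.

(iii) Let $D$ be the $r$-neighbourhood of $\Omega_0$, with $r\le1$ so small that $\lambda_1(D)>1$. While $\Omega(t)\subset D$, (\ref{sandwich}) gives $w\le C_0$, with $C_0$ independent of $\kappa$. If $\ell r^2/(4d)>C_0+1$, then $w\le C_0+1$ implies $\Omega(t)\subset D$, by (\ref{nondeg}). By continuity, $w\le C_0$ for all time when $\kappa$ is small. So $\kappa_*>0$. If the last claim failed, (ii) and (\ref{cont}) would give vanishing for some $\kappa>\kappa_*$.
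\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
Let $y\in\partial\Omega_*$, so that $y\notin\overline{\Omega_0}$. Near $y$, (\ref{int}) gives $\Delta\bar w+c(x)\bar w=\ell_*\chi_{\Omega_*}$, where $c=(1-\bar q/\bar w)\chi_{\Omega_*}$ is bounded. On a small ball about $y$, the solution of $\Delta p+cp=0$ with boundary value $1$ is positive and $C^1$. The function $v=\bar w/p\ge0$ solves
\[
\operatorname{div}(p^2\nabla v)=\ell_*p\,\chi_{\{v>0\}} .
\]
This is an obstacle problem with Lipschitz coefficients and a positive H\"older continuous right side. For such problems, Focardi, Gelli and Spadaro~\cite[Theorem 1.1 and Section 4]{FGS} prove Caffarelli's alternative. At a free boundary point, either the blow-up is a half-space solution and the free boundary is locally a $C^{1,\alpha}$ hypersurface, or the blow-up is a nonzero quadratic polynomial. In the second case $\{v=0\}$ has density zero, by (\ref{nondeg}). So $\Omega_*$ is regular near $y$ whenever its complement contains an open cone with vertex $y$. A boundary point farthest from the origin has this property.

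Suppose that $y$ lies outside the convex hull of $\overline{\Omega_0}$. Then $y\cdot\nu>\max_{x\in\overline{\Omega_0}}x\cdot\nu$ for an open set of directions $\nu$. For these directions, reflection gives $\bar w(y+\tau\nu)\le\bar w(y)=0$ for $\tau>0$. Hence $\Omega_*$ is regular if it contains that convex hull. This covers convex $\Omega_0$.

Next let $\overline{\Omega_0}\subset B_r$ with $3r<\Lc$. We argue as in~\cite{AC}. If $|x'|>|x|+2r$, the hyperplane bisecting $x$ and $x'$ misses $\overline{B_r}$, so $\bar w(x')\le\bar w(x)$. A zero of $\bar w$ in $\overline{B_r}$ would therefore give $\Omega_*\subset\overline{B_{3r}}$, contrary to Lemma~\ref{L1}(iii). So $\overline{B_r}\subset\Omega_*$, and $\Omega_*$ is regular.

Finally, if $\Omega_*$ is regular, then $\lambda_1(D)\to\lambda_1(\Omega_*)$ as $D$ decreases to $\overline{\Omega_*}$~\cite[Chapter 3]{HP}. Parts (i) and (iii) of Lemma~\ref{L1} give $\lambda_1(\Omega_*)=1$.
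\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3}]
We use an invariant cone argument. Write $P=P_{\Omega_*}$ and $N(t)=\|u(t)\|_2$. Then $P(\tau)\varphi=\varphi$. There is $\vartheta<1$ such that $\|P(\tau)v\|_2\le\vartheta\|v\|_2$ for $v\perp\varphi$ and $\tau\ge1$.

The kernel of $P_{D^-}$ increases to that of $P$ as $D^-\Subset\Omega_*$ exhausts $\Omega_*$. If $\Omega_*$ is regular, the kernel of $P_{D^+}$ decreases to that of $P$ as $D^+$ decreases to $\overline{\Omega_*}$. Otherwise $\kappa=\kappa_*$, and we take $D^+=\Omega_*$. By dominated convergence and Dini's theorem, these limits hold in Hilbert-Schmidt norm, uniformly for $\tau\in[1,2]$. Given $\eta>0$, (\ref{sandwich}) and (\ref{near}) therefore show that, for a large integer $T$ and then large $n$,
\begin{equation}\label{step}
\|u(t+\tau)-P(\tau)u(t)\|_2\le\eta N(t)\qquad(1\le\tau\le2,\ T\le t\le t_n-\tau).
\end{equation}

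Taking $D^-=\Omega_0$ in (\ref{sandwich}) gives $N(t)\ge ce^{-\Lambda t}$, with $c,\Lambda>0$ independent of $\kappa$. There is $c_0>0$ such that
\[
v\ge0,\quad\int v\varphi\le c_0\|v\|_2\quad\Longrightarrow\quad\|P(1)v\|_2\le\tfrac12e^{-3\Lambda}\|v\|_2 .
\]
Indeed, nonnegative unit vectors with $\int v\varphi\to0$ tend weakly to zero on $\Omega_*$, and $P(1)$ is compact. Take $\eta\le\frac12e^{-3\Lambda}$. If $a\le c_0N$ at all the times $T,\dots,2T-1$, then (\ref{step}) gives $N(2T)\le Ce^{-3\Lambda T}$. For large $T$ this contradicts the lower bound on $N$.

So the ratio $Y=\|u/a-\varphi\|_2$ is at most $1/c_0$ at some time in $[T,2T]$. While $Y(t)\le1/c_0$, (\ref{step}) gives
\[
Y(t+\tau)\le\frac{\vartheta Y(t)+\eta(1+Y(t))}{1-\eta(1+Y(t))}\le\vartheta Y(t)+C\eta ,
\]
with $C$ independent of $\eta$. For small $\eta$ the bound $Y\le1/c_0$ persists. Iterating with steps in $[1,2]$ gives $\limsup Y(t_n)\le C\eta/(1-\vartheta)$. Hence $Y(t_n)\to0$.

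For fixed $\tau\ge0$, the sequence $(\kappa_n,t_n-\tau)$ is also slow. Testing (\ref{step}) with $\varphi$ gives $a(t_n-\tau)/a(t_n)\to1$ for $\tau\in[1,2]$. Products and quotients extend this to all $\tau\ge0$. By (\ref{sandwich}), $\|u(t_n)\|_\infty\le CN(t_n-1)\le Ca(t_n)$.

If $\Omega_*$ is regular, then $\varphi$ is uniformly continuous on $\R^d$. For fixed $\tau>0$, (\ref{sandwich}) gives $u/a\le P_{\R^d}(\tau)\varphi+o(1)$ uniformly. Letting $\tau\to0$, we get $0\le u/a\le\varphi+o(1)$. Interior parabolic estimates give $u/a\to\varphi$ uniformly on compact subsets of $\Omega_*$. Since $\varphi$ vanishes on the boundary, the convergence is uniform on $\R^d$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Fisher} R.~A. Fisher, The wave of advance of advantageous genes, \textit{Ann. Eugenics} 7 (1937) 355--369.
\bibitem{KPP} A. Kolmogorov, I. Petrovsky, N. Piskunov, A study of the equation of diffusion with increase in the quantity of matter, and its application to a biological problem, \textit{Bull. Moscow State Univ. Ser. A} 1 (1937) 1--25.
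\bibitem{DL} Y. Du, Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, \textit{SIAM J. Math. Anal.} 42 (2010) 377--405.
\bibitem{DG1} Y. Du, Z. Guo, Spreading-vanishing dichotomy in a diffusive logistic model with a free boundary, II, \textit{J. Differential Equations} 250 (2011) 4336--4366.
\bibitem{DMW} Y. Du, H. Matano, K. Wang, Regularity and asymptotic behavior of nonlinear Stefan problems, \textit{Arch. Ration. Mech. Anal.} 212 (2014) 957--1010.
\bibitem{DG2} Y. Du, Z. Guo, The Stefan problem for the Fisher-KPP equation, \textit{J. Differential Equations} 253 (2012) 996--1035.
\bibitem{Simpson} M.~J. Simpson, Critical length for the spreading-vanishing dichotomy in higher dimensions, \textit{ANZIAM J.} 62 (2020) 3--17.
\bibitem{ElHachem} M. El-Hachem, S.~W. McCue, W. Jin, Y. Du, M.~J. Simpson, Revisiting the Fisher-Kolmogorov-Petrovsky-Piskunov equation to interpret the spreading-extinction dichotomy, \textit{Proc. R. Soc. A} 475 (2019) 20190378.
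\bibitem{Tam} A.~K.~Y. Tam, M.~J. Simpson, The effect of geometry on survival and extinction in a moving-boundary problem motivated by the Fisher-KPP equation, arXiv:2201.06215.
\bibitem{DMZ} Y. Du, H. Matsuzawa, M. Zhou, Spreading speed and profile for nonlinear Stefan problems in high space dimensions, \textit{J. Math. Pures Appl.} 103 (2015) 741--787.
\bibitem{LZ} X. Liang, Z. Zhen, Reaction-diffusion equations with a Stefan boundary condition: sharp spreading asymptotics and eventual strict convexity, arXiv:2612.46427.
\bibitem{KOY} Y. Kaneko, K. Oeda, Y. Yamada, Remarks on spreading and vanishing for free boundary problems of some reaction-diffusion equations, \textit{Funkcial. Ekvac.} 57 (2014) 449--465.
\bibitem{FS} M. Fila, P. Souplet, Existence of global solutions with slow decay and unbounded free boundary for a superlinear Stefan problem, \textit{Interfaces Free Bound.} 3 (2001) 337--344.
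\bibitem{Nonlocal} Long-time behaviour of a nonlocal free boundary problem in a spatially periodic environment, preprint, arXiv:2612.49891.
\bibitem{PM} Y. Pomeau, P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, \textit{Comm. Math. Phys.} 74 (1980) 189--197.
\bibitem{Duvaut} G. Duvaut, R\'esolution d'un probl\`eme de Stefan, \textit{C. R. Acad. Sci. Paris S\'er. A} 276 (1973) 1461--1463.
\bibitem{KLSS} P.-Z. Kow, S. Larson, M. Salo, H. Shahgholian, Quadrature domains for the Helmholtz equation with applications to non-scattering phenomena, arXiv:2204.13934.
\bibitem{GS} S.~J. Gardiner, T. Sj\"odin, Partial balayage for the Helmholtz equation, arXiv:2404.05552.
\bibitem{Caffarelli} L.~A. Caffarelli, The obstacle problem revisited, \textit{J. Fourier Anal. Appl.} 4 (1998) 383--402.
\bibitem{GT} D. Gilbarg, N.~S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
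\bibitem{SS} S. Serfaty, J. Serra, Quantitative stability of the free boundary in the obstacle problem, \textit{Anal. PDE} 11 (2018) 1803--1839.
\bibitem{HP} A. Henrot, M. Pierre, \textit{Shape Variation and Optimization}, European Mathematical Society, 2018.
\bibitem{FGS} M. Focardi, M.~S. Gelli, E. Spadaro, Monotonicity formulas for obstacle problems with Lipschitz coefficients, \textit{Calc. Var. Partial Differential Equations} 54 (2015) 1547--1573.
\bibitem{AC} D.~G. Aronson, L.~A. Caffarelli, The initial trace of a solution of the porous medium equation, \textit{Trans. Amer. Math. Soc.} 280 (1983) 351--366.
\end{thebibliography}

\end{document}
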